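\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Div}{\operatorname{div}}

\title{The higher moment criterion for Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K. Zhang showed that an $n$-dimensional Fano variety is K-stable once its $p$-th moment invariant $\delta^{(p)}$ exceeds an explicit threshold. For every fixed $p\in(1,\infty)$ we find the exact order by which this threshold can be lowered for smooth varieties, namely $n^{-3}$. The improved criterion holds in every dimension $n\geq2$ and for all $p>1$. Its optimality for finite $p$ is shown by a new family of K-unstable Fano manifolds.
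\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X$ be a complex $\QQ$-Fano variety of dimension $n$, and put $L:=-K_X$ and $V:=L^n$. For a divisorial valuation $v$ and $p\in[1,\infty)$, Zhang \cite{Zha} introduced
$$
S^{(p)}(v):=\frac1V\int_0^\infty pt^{p-1}\vol(L-tv)\,dt,\qquad
\delta^{(p)}(X):=\inf_v\frac{A_X(v)}{S^{(p)}(v)^{1/p}},
$$
where $A_X$ is the log discrepancy. Write $S=S^{(1)}$. The invariants $\delta^{(p)}$ decrease from the stability threshold $\delta=\delta^{(1)}$ of \cite{FO,BJ} to Tian's invariant $\alpha=\delta^{(\infty)}$. Put
$$
\theta_{n,p}:=\frac n{n+1}\Big(\frac{n+p}n\Big)^{1/p},\qquad \theta_{n,\infty}:=\frac n{n+1}.
$$

\begin{theorem}[{\cite[Theorems 1.8 and 1.9]{Zha}}]\label{thm:Zhang}
If $\delta^{(p)}(X)>\theta_{n,p}$, then $X$ is K-stable. If $X$ is smooth, $n\geq2$ and $p>1$, then $\delta^{(p)}(X)\geq\theta_{n,p}$ suffices.
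\end{theorem}

The case $p=\infty$ is due to Tian \cite{Tian}, Odaka--Sano \cite{OS} and Fujita \cite{Fuj}. On singular varieties there is no room for improvement. Liu--Zhuang \cite{LZ} found strictly K-semistable varieties with $\alpha=\frac n{n+1}$, Liu--Wu \cite{LW} found K-unstable ones with $\alpha>\frac{n-1}n$, and by \cite{Spec} K-unstable varieties of dimension $n\geq3$ have $\alpha$-invariants arbitrarily close to $\frac n{n+1}$. Since $\delta^{(p)}\geq(\frac{n+p}n)^{1/p}\alpha$ by \cite[Corollary 5.1]{Zha}, these examples apply to every $p$. This leaves the question of the best threshold for Fano \emph{manifolds}.

\subsection{The main results}
Throughout, $c$ and $C$ denote positive \emph{absolute} constants, which may change from line to line. They are effective, but we do not optimize them.

\begin{theorem}\label{thm:criterion}
There is $c>0$ with the following property. Let $X$ be a Fano manifold of dimension $n\geq2$ and let $p\in(1,\infty]$. If
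$$
\delta^{(p)}(X)>\theta_{n,p}-c\,\frac{\min\{p-1,n\}}{n^3},
$$
then $X$ is K-stable, and so carries a K\"ahler--Einstein metric.
\end{theorem}

For finite $p$ the exponent $3$ cannot be reduced.

\begin{theorem}\label{thm:examples}
There is $C>0$ such that, for every $p\in[1,\infty)$ and every $n\geq Cp$, some K-unstable Fano manifold $X$ of dimension $n$ satisfies
$$
\delta^{(p)}(X)\geq\theta_{n,p}-C\,\frac{p^2}{n^3}.
$$
\end{theorem}

Let $\sigma_{n,p}$ be the best threshold for manifolds, that is, the supremum of $\delta^{(p)}$ over the $n$-dimensional Fano manifolds that are not K-stable.

\begin{corollary}
For $1<p\leq n/C$ one has
$$
c\,\frac{p-1}{n^3}\leq\theta_{n,p}-\sigma_{n,p}\leq C\,\frac{p^2}{n^3}.
$$
In particular $\theta_{n,p}-\sigma_{n,p}$ has exact order $n^{-3}$ for each fixed $p\in(1,\infty)$, and $1-\sigma_{n,p}\sim\frac{p-1}{2n^2}$ whenever $2\leq p=o(n)$.
\end{corollary}

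The two bounds differ by a factor of order $p$ when $p$ is large. For $p=\infty$, Theorem \ref{thm:criterion} says that $\alpha(X)>\frac n{n+1}-\frac c{n^2}$ implies K-stability; we do not know whether that order is optimal.

To prove Theorem \ref{thm:criterion}, we degenerate $X$ along a divisor computing $\delta$. The loss in Zhang's inequality is then measured by the spread of the weights on an anticanonical divisor of the central fiber, and we bound this spread from below. The hard case is that of a divisor centered at a point. It needs a volume estimate independent of the dimension, Proposition \ref{prop:poles}.

The manifolds in Theorem \ref{thm:examples} are blow-ups of a projective bundle along the intersection of a family of cones with a general hypersurface. The use of cones is suggested by the singular examples of \cite{LZ,LW}. We find the divisor computing their $\delta^{(p)}$-invariant by combining an $L^p$ form of the Abban--Zhuang method \cite{AZ} with Pukhlikov's hypertangent divisors \cite{Puk}.

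\textbf{Organization.}
Section \ref{sec:vol} contains two volume estimates, from which Theorem \ref{thm:criterion} is derived in Section \ref{sec:criterion}. Section \ref{sec:local} gives tools for bounding $\delta^{(p)}$ from below. Theorem \ref{thm:examples} is proved in Section \ref{sec:examples}.

\section{Two volume estimates}\label{sec:vol}

We use the following facts from \cite{LM,KK}. Let $W_\bullet$ be a graded linear series containing an ample series, and let $\nu$ be a valuation of full rank. Then the points of $\nu(W_m)/m$ equidistribute in a convex body $\Delta$, the Okounkov body. If $K\subset\operatorname{int}\Delta$ is compact and $m\gg0$, every lattice point of $mK$ is the value of a degree $m$ product of sections taken from a fixed finite set. Degrees $m$ are large and divisible unless we say otherwise. We write $\Pr$ and $\EE$ for probability and mean.

\subsection{Raising the order of poles}
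Let $Y$ be a normal projective variety of dimension $n\geq2$ and $D=\sum_{i=1}^Ia_iD_i$ an effective ample $\QQ$-divisor, with $D_i$ prime and $a_i>0$. Let $\cA_m\subset\CC(Y)$ be subspaces with $\cA_m\cA_{m'}\subset\cA_{m+m'}$. For $\lambda\geq1$ put
$$
W^\lambda_m:=\{\phi\in\cA_m\mid\Div\phi+\lambda mD\geq0\},\qquad V(\lambda):=\vol(W^\lambda_\bullet).
$$
Assume that $W^1_\bullet$ contains an ample series. By the Brunn--Minkowski inequality $\log V(\lambda)$ is concave. Let $h(\lambda)$ be its right derivative.

\begin{proposition}\label{prop:poles}
Suppose that for each $i$ the subspace $\{\ord_{D_i}\geq7a_im\}$ of $W^1_m$ has dimension at most $\frac12\dim W^1_m$. If $h(1)\leq c$, then
$$
V(\lambda)\leq(1+Ch(1))V(1)\quad\text{for all }\lambda\geq1.
$$
\end{proposition}

The constants depend neither on $n$ nor on the number $I$ of components.

\begin{proof}
We first show that for rational $\lambda\geq700$,
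\begin{equation}\label{eq:square}
\big(V(\lambda)-V(\lambda/20)\big)^2\geq\tfrac14V(1)\big(V(\lambda)-V(0.96\lambda)\big).
\end{equation}
Put $W:=W^\lambda_m$ and view $W\otimes W$ as a space of functions on $Y\times Y$. Define the normalized pole orders
$$
P_i:=-\frac{\ord_{D_i}}{a_im}\ \text{ on }W,\qquad \hat P_i:=-\frac{\ord_{D_i\times D_i}}{a_im}\ \text{ on }W\otimes W.
$$
In a basis $\{\phi_j\}$ compatible with $\ord_{D_i}$, the number $\hat P_i(u)$ is the maximum of $P_i(\phi_j)+P_i(\phi_k)$ over the terms $\phi_j\otimes\phi_k$ of $u$. Set
$$
U^i_m:=\{u\in W\otimes W\mid\hat P_j(u)\leq0.95\lambda\text{ for all }j\leq i\}.
$$
Each $U^i_\bullet$ is a graded linear series that contains $W^1_\bullet\otimes W^1_\bullet$ and is invariant under exchanging the factors. We estimate the codimension of $U^I_m$ from both sides.

\emph{Step 1: the lower bound.} Let $W^{(i)}\subset W$ be defined by $P_j\leq0.96\lambda$ for $j\leq i$. Choose a complement $Q_i$ of $W^{(i)}$ in $W^{(i-1)}$, and a complement $Q_i'$ of $\{P_i\leq-7\}$ in $W^1_m$. Let $0\neq u\in\bigoplus_iQ_i\otimes Q'_i$ have its first nonzero component in position $i$. Then $u$ has nonzero image in
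$$
\big(W/\{P_i\leq0.96\lambda\}\big)\otimes\big(W/\{P_i\leq-7\}\big),
$$
so $\hat P_i(u)>0.96\lambda-7\geq0.95\lambda$. Therefore
\begin{equation}\label{eq:step1}
\operatorname{codim}U^I_m\geq\tfrac12\dim W^1_m\cdot(\dim W^\lambda_m-\dim W^{0.96\lambda}_m).
\end{equation}

\emph{Step 2: the upper bound.} The subspace $\mathcal N:=W_m^{\lambda/20}\otimes W+W\otimes W_m^{\lambda/20}$ has codimension $(\dim W^\lambda_m-\dim W_m^{\lambda/20})^2$. We claim that
\begin{equation}\label{eq:step2}
\operatorname{codim}\mathcal N\geq\tfrac12\operatorname{codim}U^I_m-o(m^{2n}).
\end{equation}
Together with \eqref{eq:step1}, this gives \eqref{eq:square}.

Fix $i$, put $M:=a_i\lambda m$, and let $t_1,t_2$ be the two pull-backs of a uniformizer of $D_i$. For $0\neq u\in U^{i-1}_m$, the function $(t_1t_2)^Mu$ is regular at the generic point of $D_i\times D_i$. Write its initial form there as
$$
\sum_jc_jt_1^jt_2^{e-j},\qquad c_j\in\CC(D_i\times D_i).
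$$
Then $u\notin U^i_m$ exactly when $e<1.05M$.

Take local coordinates $w_k$ at a smooth point of $D_i$. Let $\nu$ be the lexicographic valuation of $\CC(D_i\times D_i)$ in the coordinates $w_k+w_k'$, $w_k-w_k'$. The exchange of factors multiplies each monomial by a sign, so it preserves $\nu$. Put $\gamma(u):=(e,\min_j\nu(c_j))$. Let $\bar u:=\sum\bar c_jx^j\in\CC[x]$, where $\bar c_j$ is the leading coefficient of $c_j$ if $\nu(c_j)$ is minimal and is $0$ otherwise. The map $u\mapsto\bar u$ is multiplicative. It identifies the graded pieces of $U^{i-1}_m$ for the valuation $\gamma$ with spaces $\Phi_{m,\gamma}\subset\CC[x]$, each invariant under the reflection $\bar u(x)\mapsto x^e\bar u(1/x)$.

Assume $e<1.05M$ and put $b:=0.95M$. If $u\in\mathcal N$, then $(t_1t_2)^Mu\in(t_1^b,t_2^b)$. So $\bar u$ lies in
$$
\Lambda_{m,\gamma}:=\Phi_{m,\gamma}\cap\{P+x^bQ\mid\deg P,\deg Q\leq e-b\},
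$$
a space of dimension at most $0.2M+2$. Let $\Delta$ be the Okounkov body of $U^{i-1}_\bullet$ for the valuation $(\gamma(u),\ord_x\bar u)$. Let $\Delta'$ be its projection forgetting the last coordinate, and let $\ell$ be the length of the fibers, a concave function on $\Delta'$. Fix a compact set $K\subset\operatorname{int}\Delta'$. We shall show that
\begin{equation}\label{eq:half}
\dim\Lambda_{m,\gamma}\leq\tfrac12\dim\Phi_{m,\gamma}\quad\text{for }\gamma\in mK,\ m\gg0.
\end{equation}
Summing over the graded pieces of all the $U^{i-1}_m/U^i_m$ and enlarging $K$ then proves \eqref{eq:step2}.

One always has $\dim\Phi_{m,\gamma}\leq m\ell(\gamma/m)+1$. For $\gamma\in mK$ equality holds up to $o(m)$, uniformly, and $\Phi_{m,\gamma}$ contains a product $\psi\neq0$ of polynomials from a fixed finite set. So $\psi$ has $O(1)$ distinct roots.

Suppose $\Lambda_{m,\gamma}\neq0$. By the reflection symmetry it contains $\chi=P+x^bQ$ with both $P,Q\neq0$. A root of $\chi$ of multiplicity $j$ is a root of multiplicity at least $j-1$ of the Wronskian
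$$
P\chi'-P'\chi=x^{b-1}\big(bPQ+x(PQ'-P'Q)\big).
$$
This is nonzero because $\chi/P$ is not constant, and its second factor has degree at most $0.2M$. Also $\ord_x\chi\leq0.1M$. Hence $\deg\gcd(\chi,\psi)\leq0.3M+O(1)$, and the rational function $\chi/\psi$ has degree $k\geq0.65M-O(1)$.

The function $t_1/t_2$ is a ratio of two sections of $U^{i-1}_\bullet$, so some $\Phi_{m_0,\gamma_0}$ contains nonzero elements $\psi_0$ and $x\psi_0$. Since $1,x,\dots,x^{k-1}$ are independent over $\CC(\chi/\psi)$, the polynomials
$$
\chi^j\psi^{J-j}x^l\psi_0^k,\qquad 0\leq j\leq J,\quad 0\leq l<k,
$$
are independent elements of $\Phi_{Jm+km_0,J\gamma+k\gamma_0}$. Letting $J\to\infty$ gives $m\ell(\gamma/m)\geq k$. Thus $\dim\Phi_{m,\gamma}\geq0.65M-o(m)$, and \eqref{eq:half} follows.

\emph{Step 3: iteration.} If $V(\lambda)\leq2V(1)$, then \eqref{eq:square} and the monotonicity of $h$ give
$$
\lambda h(\lambda)\leq400\lambda^2h(\lambda/20)^2.
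$$
Put $\lambda_j:=35\cdot20^j$ and $b_j:=\lambda_jh(\lambda_j)$. Then $b_0\leq35h(1)$ and
$$
\log\frac{V(\lambda_{j+1})}{V(1)}\leq35h(1)+20(b_0+\dots+b_j).
$$
As long as the right side is at most $\log2$, we have $b_{j+1}\leq400^2b_j^2$. If $h(1)$ is small, induction gives $b_j\leq2^{-j}b_0$ for all $j$, and the proposition follows.
\end{proof}

\subsection{A gap below the volume of projective space}
Sharp volume gaps were obtained by Li--Miao \cite{LiM} and Li--Miao--Zhang \cite{LMZ}. We need only a weak form, and include a short proof using the valuation of \cite{LiM}.

\begin{lemma}\label{lem:gap}
Let $X\not\cong\PP^n$ be a Fano manifold with $\delta:=\delta(X)\leq1$. Then $\delta^nV\leq\frac{37}{38}(n+1)^n$.
\end{lemma}

\begin{proof}
By \cite{CMS} and \cite[IV.2]{Kol}, $X$ contains an immersed rational curve of anticanonical degree $e\in[2,n]$ with conormal bundle $\cO(-1)^{e-2}\oplus\cO^k$, where $k=n+1-e$. Write the curve locally as $\{y=z=0\}$, with the $dz_i$ spanning $\cO^k$. Give weight $1$ to the $y_i$ and weight $2$ to the $z_i$. This defines a divisorial valuation $v$ with $A_X(v)=e-2+2k$. The graded pieces of the associated filtration are extensions of line bundles $\cO(-|b|)$, one for each monomial $y^bz^{b'}$. Counting their sections gives $V-\vol(L-tv)\leq n!\vol\Omega_t$, where
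$$
\Omega_t:=\{(a,b,b')\in\RR_+\times\RR_+^{e-2}\times\RR_+^k\mid a+|b|\leq e,\ |b|+2|b'|\leq t\}.
$$

Choose $\Omega=\Omega_t$ of volume $V/n!$. On $\Omega$ the mean of $|b|+2|b'|$ is at most $S(v)\leq A_X(v)/\delta$, and the mean of $2a+|b|$ is $e$. So the sum $\Sigma$ of all coordinates has mean at most $n$ on $\delta\Omega$. Therefore
$$
\delta^nV\leq n!\int_{\delta\Omega}(n+1-\Sigma)\leq n!\int_{\RR_+^n\cap\{a+|b|\leq e\}}(n+1-\Sigma)_+=(n+1)^n\Pr(\beta\geq e-1),
$$
where $\beta$ is binomial with $n+1$ trials and mean $e$. Its median is $e$, and
$$
\frac{\Pr(\beta=e-1)}{\Pr(\beta=e)}=\frac k{k+1}\geq\frac12,\qquad
\frac{\Pr(\beta=e-2)}{\Pr(\beta=e-1)}=\frac{(e-1)k}{e(k+2)}\geq\frac16.
$$
Hence $19\Pr(\beta\leq e-2)\geq\Pr(\beta\leq e)\geq\frac12$.
\end{proof}

\section{Lowering the threshold}\label{sec:criterion}

Let $X$ be a Fano manifold of dimension $n\geq2$ that is not K-stable, so that $\delta:=\delta(X)\leq1$. As $\delta^{(p)}\leq\delta$ and $\theta_{n,p}\geq\frac23$, we may assume $\delta\geq\frac12$.

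By \cite[Theorem 1.2]{LXZ} and \cite{BLZ}, some prime divisor $F$ over $X$ with $A_X(F)=\delta S(F)$ induces a special test configuration whose central fiber $X_0$ satisfies $\delta(X_0)=\delta$. If $X=\PP^n$, we take $F$ to be a hyperplane. Here $X_0=\operatorname{Proj}R$ is a $\QQ$-Fano variety with a $\CC^*$-action, and
$$
R=\bigoplus_{m,j\geq0}R_{m,j}:=\operatorname{gr}_F\bigoplus_mH^0(X,mL).
$$
We also write $L$ for $-K_{X_0}$. The degree $m$ part of $R$ embeds in $H^0(X_0,mL)$ for every $m$, with equality for divisible $m$. If $Z$ is the center of $F$ on $X$, then $R_{m,0}=H^0(Z,mL)$ for all $m\gg0$.

For an invariant subvariety $Y\subset X_0$, let $\mu_Y$ be its Duistermaat--Heckman probability measure, the limit distribution of $j/m$ on its coordinate ring. Thus $S^{(p)}(F)$ is the $p$-th moment of $\mu_{X_0}$. The next lemma is a geometric form of the integration by parts in \cite[Proposition 5.2]{Zha}.

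\begin{lemma}\label{lem:UT}
Let $\dim Y=k\geq1$ and let $s\in R_{m,0}$ not vanish identically on $Y$. Then $\mu_Y$ is the law of a product $UT$ of independent variables. Here $U$ has density $ku^{k-1}$ on $[0,1]$, and the law of $T$ is the average of the $\mu_{Y'}$ over the components $Y'$ of $Y\cap\{s=0\}$, weighted by multiplicity times degree.
\end{lemma}

\begin{proof}
The coordinate ring $R_Y$ is isomorphic to $(R_Y/s)[s]$ as a bigraded vector space. The Hilbert polynomial of $R_Y/s$ has degree $k-1$, and $s$ has weight zero. This gives the product $UT$, where $T$ is the limit distribution of weights on $R_Y/s$. A bigraded prime filtration of $R_Y/s$ identifies the law of $T$.
\end{proof}

Apply this to $Y=X_0$ and a general $s\in R_{m,0}$, and put $D:=\frac1m\Div s=\sum a_iD_i$. Rescale $\ord_F$, and with it all weights, to a valuation $v$ for which $\EE T=1$. Then $A_X(v)=\frac{n\delta}{n+1}$ and $S^{(p)}(v)=\frac n{n+p}\EE T^p$. So for all $p\in[1,\infty]$,
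\begin{equation}\label{eq:T}
\delta^{(p)}(X)\leq\theta_{n,p}/\|T\|_p.
\end{equation}

\begin{proposition}\label{prop:spread}
There is an absolute constant $\eta\in(0,\frac1{14}]$ such that
$$
\Pr\big(|T-1|\geq\eta/n\big)\geq\eta/n.
$$
\end{proposition}

\begin{proof}
\emph{Case 1: $z:=\dim Z\geq1$.} The system $R_{m,0}$ defines a dominant map $X_0\dashrightarrow Z$. Resolve it to $\varphi:\tilde X_0\to Z$ with $\tilde X_0$ smooth, and put
$$
H:=\varphi^*(L|_Z),\qquad \varrho:=H\cdot L^{n-1}/V.
$$
Let $\Phi$ be a component of a general fiber. Since $L|_Z$ is an ample line bundle, $(L|_Z)^z\geq1$. So the Khovanskii--Teissier inequalities give
$$
L^{n-z}\cdot\Phi\leq L^{n-z}\cdot H^z\leq\varrho^zV.
$$
The normal bundle of $\Phi$ is trivial. Counting jets along $\Phi$ as in \cite[Section 3]{LiM}, and using $\binom nz\leq(3n/z)^z$, we get
$$
\vol(L-t\ord_\Phi)\geq V-\binom nzt^zL^{n-z}\cdot\Phi\geq V\Big(1-\Big(\frac{3n\varrho t}z\Big)^z\Big).
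$$
Hence $S(\ord_\Phi)\geq z/(6n\varrho)$, while $A_{X_0}(\ord_\Phi)=z$. As $\delta(X_0)\geq\frac12$, it follows that $\varrho\geq\frac1{12n}$.

The moving components $D_i$ of $D$ contribute a proportion at least $\varrho$ to the law of $T$. On each of them some section of weight zero is nonzero. By Lemma \ref{lem:UT}, the function $\mu_{D_i}([0,t])/t^{n-1}$ is then non-increasing. So $\mu_{D_i}$ gives the interval $(1-\frac\eta n,1+\frac\eta n)$ mass at most
$$
1-\Big(\frac{1-\eta/n}{1+\eta/n}\Big)^{n-1}\leq2\eta.
$$
The probability in question is therefore at least $\frac{1-2\eta}{12n}\geq\frac\eta n$.

\emph{Case 2: $Z$ is a point $x$.} By our choice of $F$ we have $X\not\cong\PP^n$. Now $R_{m,0}$ is one-dimensional for all large $m$, divisible or not. Comparing powers shows that its generator has divisor $mD$. So the $a_i$ are integers.

Suppose that the assertion fails. Put $b:=1-\eta/n$ and
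$$
G(t):=\Pr(UT\leq t)=\EE\min\{1,(t/T)^n\}.
$$
Then $G(b)\geq(1-\frac\eta n)(1-2\eta)\geq\frac23$. Let $\cA_m$ be the span of the regular functions on $X_0\setminus D$ that are eigenvectors of rescaled weight at most $bm$. In the notation of Proposition \ref{prop:poles},
$$
V(\lambda)=V\lambda^nG(b/\lambda)=V\,\EE\min\{\lambda^n,(b/T)^n\},\qquad h(1)=\frac{n\Pr(T<b)}{G(b)}\leq2\eta.
$$
The series $W^1_\bullet$ contains an ample series because $b>0$. A function in $W^1_m$ with $\ord_{D_i}\geq7a_im$ corresponds to a section of $mL$ vanishing to order at least $8m$ along $D_i$. Since $S(D_i)\leq1/\delta(X_0)\leq2$, such sections form a proportion at most $\frac14+o(1)<\frac12G(b)$ of $H^0(X_0,mL)$. So Proposition \ref{prop:poles} applies when $\eta$ is small, and gives
$$
V(\lambda)\leq(1+C\eta)V\quad\text{for all }\lambda\geq1.
$$

On the other hand, for small $t>0$ the space $H^0(X,mL)$ surjects onto $\cO_{X,x}/\{v\geq tm\}$. Thus $VG(t)=\vol(v)t^n$, and $V(\lambda)=\vol(v)b^n$ for $\lambda\gg0$. Since $x$ is a smooth point, $A_X(v)^n\vol(v)\geq n^n$ by \cite{dFEM}. With Lemma \ref{lem:gap} this yields
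$$
\vol(v)\geq\Big(\frac{n+1}\delta\Big)^n\geq\frac{38}{37}V.
$$
Hence $\frac{38}{37}(1-\eta)\leq1+C\eta$, which is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that $X$ is not K-stable, and let $1<p\leq n$. The convex function $t^p-1-p(t-1)$ is non-negative, and it is at least $p(p-1)\eta^2/(4n^2)$ when $|t-1|\geq\eta/n$. So Proposition \ref{prop:spread} gives
$$
\EE T^p\geq1+\frac{p(p-1)\eta^3}{4n^3},\qquad\text{hence}\qquad\|T\|_p\geq1+c\,\frac{p-1}{n^3}.
$$
For $p\geq n$ use $\|T\|_p\geq\|T\|_n$. In both cases \eqref{eq:T} contradicts the hypothesis of the theorem if its constant is small enough.
\end{proof}

\section{Bounding higher moments by flags}\label{sec:local}

Let $\nu=(\nu_1,\dots,\nu_n)$ be a full rank valuation, with non-negative coordinates, on the section ring of an ample line bundle $L$. Write $\|\nu_j\|_p$ for the $L^p$ norm of the $j$-th coordinate with respect to the uniform probability measure on the Okounkov body.

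\begin{lemma}\label{lem:Holder}
Let $v$ be a divisorial valuation and $w_1,\dots,w_n>0$. If $v(s)\leq\max_jw_j\nu_j(s)$ for all nonzero sections $s$ of all multiples of $L$, then
$$
S^{(p)}(v)^{1/p}\leq\max_jw_j\|\nu_j\|_p.
$$
\end{lemma}

\begin{proof}
By \cite[Lemma 3.1]{AZ}, $H^0(mL)$ has a basis $\{s_i\}$ compatible with both $v$ and $\nu$. The hypothesis, applied to monomials in the $s_i$, gives
$$
\sum_i\beta_iv(s_i)\leq\max_jw_j\sum_i\beta_i\nu_j(s_i)
$$
for integers $\beta_i\geq0$, and hence for real $\beta_i\geq0$. Take $\beta_i=v(s_i)^{p-1}$, apply H\"older's inequality, and let $m\to\infty$.
\end{proof}

Our flags will end on hypersurfaces of large degree. We treat these with a variant of Pukhlikov's regularity condition.

\begin{definition}
A point $y$ of a hypersurface is \emph{$l$-regular} in a given affine chart if the following holds. Write the equation as $q_1+q_2+\cdots$, with $q_i$ homogeneous of degree $i$ in coordinates centered at $y$. Then $q_2$ has rank at least $3$, and $q_\mu,\dots,q_l$ is a regular sequence, where $\mu\in\{1,2\}$ is the multiplicity at $y$.
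\end{definition}

\begin{proposition}\label{prop:hyp}
Let $21\leq l\leq k$. Let $y$ be an $l$-regular point of an integral hypersurface $Y\subset\PP^{k+1}$ of degree at most $5l$, or any point of $Y=\PP^k$. There is a full rank valuation $\omega$ of $\CC(Y)$, with values in $\frac12\ZZ^k$, such that:
\begin{enumerate}
\item every $0\neq h\in\cO_{Y,y}$ satisfies $\omega_i(h)\geq0$, $\sum_i\omega_i(h)=\ord_yh$ and
$$\lct_y(Y;\Div h)\geq\frac1{2\max_i\omega_i(h)};$$
\item $\|\omega_i\|_p\leq Cp/k$ for the line bundle $\cO_Y(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $y$ is smooth, let $\omega(h)$ be the lexicographic leading exponent of the initial form of $h$. For $Y=\PP^k$ the Okounkov body is then the standard simplex, and (2) is clear.

If $y$ is a double point, write $q_2=x_0^2-x_1x_2+q(x_3,\dots,x_k)$. Start from the initial form of $h$ on the tangent cone. For $i=k,\dots,3$, let $\omega_i(h)$ be the order along $x_i=0$, then divide by that power of $x_i$ and restrict to $x_i=0$. What is left lies in $\CC[x_0,x_1,x_2]/(x_0^2-x_1x_2)=\CC[s^2,st,t^2]$. Let $(2\omega_1,2\omega_2)$ be its leading exponent in $(s,t)$. In both cases (1) follows by degenerating to the tangent cone and applying inversion of adjunction \cite{Kaw} repeatedly.

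We prove (2). Let $\Delta$ be the Okounkov body, so that $\vol\Delta\leq5l/k!$. The coordinate ring of the tangent cone is Cohen--Macaulay. It is therefore a finite free module over the polynomial ring on $q_3,\dots,q_l$ and $k-l+2$ general linear forms. This gives it a monomial basis. Let $a_i$ be the exponent of $q_i$ in a random basis element of degree $t$. As $t\to\infty$, the numbers $ia_i/t$ are distributed as distinct coordinates $B_i$ of a uniform point of $\{B\in\RR_+^k\mid\sum B_i=1\}$. These have mean $1/k$, variance at most $1/k^2$ and negative covariances. So $\sum_{i=3}^lB_i/i$ has mean at least $(\log l-2)/k$ and variance at most $1/(2k^2)$. By Chebyshev's inequality, a proportion at least $\frac12-o(1)$ of the basis satisfies
$$
\sum a_i\geq\gamma t,\qquad\gamma:=\frac{\log l-3}k.
$$

On $Y$, the form $q_i$ is the initial form of the polynomial $-(q_1+\dots+q_{i-1})$, of degree at most $i-1$. So the basis elements just found are initial forms of polynomials of degree at most $(1-\gamma)t$. It follows that $\Delta$ covers at least half of the simplex $\{\sum\omega_i\leq t_0\}$, where $t_0:=(1-\gamma)^{-1}\leq2$. This simplex has volume $t_0^k/k!\geq l/(21\,k!)$. The part of it where $\omega_i>2t_0/k$ has relative volume $(1-2/k)^k<\frac14$. Hence on $\Delta$,
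$$
\Pr(\omega_i\leq4/k)\geq\tfrac1{420}.
$$
The function $t\mapsto\Pr(\omega_i>t)$ is log-concave and equals $1$ at $t=0$. So it is at most $C\exp(-ckt)$, which gives (2).
\end{proof}

\section{K-unstable manifolds near the threshold}\label{sec:examples}

\subsection{The construction}
Let $C_0$ be a large absolute constant, put $N:=\lceil C_0p\rceil$, and assume $n\geq C_0N$. Set $A:=n-N$ and $k:=n-2N$. The toric manifold
$$
B:=\PP_{\PP^N}\big(\cO^{k+1}\oplus\cO(1)^N\big)
$$
has dimension $n$. Let $\xi$ be its tautological class and $H$ the hyperplane class of the base. Its Cox ring is
$$
\cS=\CC[z_0,\dots,z_N,u_1,\dots,u_N,y_0,\dots,y_k],
$$
where $z_i,u_i,y_i$ have degrees $H$, $\xi-H$, $\xi$. Thus $-K_B=(A+1)\xi+H$. Let $\cS'\subset\cS$ be the subring in which $y_0$ is omitted.

Let $r$ be an integer, to be fixed later, between
$$
r_-:=\Big\lfloor\frac A{2N}\Big\rfloor-1\quad\text{and}\quad r_+:=\Big\lceil\frac{4A}N\Big\rceil,
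$$
and put $d:=A-r$. Choose a general $f\in\cS'$ of degree $d\xi$ and a general $g\in\cS$ of degree $A\xi$. Then $\{f=0\}$ is a family of cones with vertices along the section
$$
Z:=\{u_1=\dots=u_N=y_1=\dots=y_k=0\},
$$
and $g$ has no zero on $Z$. By Bertini's theorem $\{f=g=0\}$ is smooth. Let $X$ be the blow-up of $B$ along it, with exceptional divisor $\Gamma$. The class
$$
L=-K_X=(A\xi-\Gamma)+(\xi+H)
$$
is ample, because $A\xi-\Gamma$ is free and ample over $B$, and $\xi+H$ is ample on $B$. So $X$ is a Fano manifold. The space $H^0(X,mL)$ is the part of the ideal $(f,g)^m\subset\cS$ of degree $-mK_B$.

Let $\tilde X\to X$ be the blow-up of $Z$. Its exceptional divisor $F$ has Cox ring $\cS'$, and $A_X(F)=A$.

\subsection{The moments of $F$}

\begin{proposition}\label{prop:F}
One can choose $r$ so that $S(F)>A$ and
$$
\frac A{S^{(p)}(F)^{1/p}}\geq\theta_{A,p}-C\frac{N^2}{n^3}.
$$
\end{proposition}

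\begin{proof}
We may take $g$ monic in $y_0$. Then the $y_0^ig^j$ with $i<A$ form a basis of $\cS$ over $\cS'$, and
\begin{equation}\label{eq:decomp}
(f,g)^m=\bigoplus_{i<A,\ j\geq0}y_0^ig^jf^{(m-j)_+}\cS'.
\end{equation}
In degree $-mK_B$ the summands have the distinct orders $m(A+1)-i-Aj$ along $F$. Let $t\in[0,\tau]$, with $\tau:=A+1$, be the order divided by $m$. In the limit, the normalized exponent of $f$ is $(t-1)_+/A$, and the factor in $\cS'$ has normalized degree $\rho\xi+H$ with
$$
\rho=\min\{t,(rt+d)/A\}\leq r+1.
$$
Counting monomials by their degree $s$ in the $u_i$, we find that the density of $t$ is proportional to
$$
\int_0^\rho s^{N-1}(1+s)^N(\rho-s)^{k-1}ds=(k-1)!\sum_{j=0}^N\binom Nj\frac{(N-1+j)!}{(A-1+j)!}\rho^{A-1+j}.
$$

Define $\tilde t\in[-d/r,\tau]$ by the same density, but with $\rho=(r\tilde t+d)/A$ throughout. The two densities differ only where $\rho\leq1$, an event of probability at most $(r+1)^{-A}$. So the laws of $t$ and $\tilde t$ differ by $O(n^{-4})$ in total variation. We can write
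$$
\tilde t=\tau-\kappa(1-U),\qquad\kappa:=A+A/r,
$$
where $U$ has density $(A+J)u^{A+J-1}$ on $[0,1]$, given a random integer $J\in[0,N]$ whose law satisfies
$$
(j+1)\frac{\Pr(J=j+1)}{\Pr(J=j)}=\lambda(j):=\frac{(r+1)(N^2-j^2)}{A+j+1}.
$$
In particular
$$
S(F)-A=1-w(r)+O(n^{-3}),\qquad w(r):=\EE\frac\kappa{A+J+1}.
$$

We have $\EE J=\EE\lambda(J)$, which gives
$$
\frac{(r+1)N(N-\EE J)}{n+1}\leq\EE J\leq\frac{(r+1)N^2}A.
$$
For $r=r_-$ we get $\EE J\leq N/2$ and $\kappa\geq A+2N$, so $w(r_-)>1$ by Jensen's inequality. For $r=r_+$ we get $\EE J\geq3N/4$ and $\kappa\leq A+N/4$, so
$$
w(r_+)\leq\frac{\kappa}{A+1}\Big(1-\frac{\EE J}{n+1}\Big)\leq1-\frac N{4n}.
$$
Since $\lambda$ is decreasing, $\EE[J(J-1)]=\EE[J\lambda(J)]\leq(\EE J)^2$. Thus $\operatorname{Var}J\leq N$. Treating $r$ as a real variable, we obtain
$$
|w'(r)|\leq\frac1{r^2}+\frac\kappa{r+1}\Big|\operatorname{Cov}\Big(J,\frac1{A+J+1}\Big)\Big|\leq\frac1{r^2}+\frac{\kappa N}{rA^2}\leq C\frac{N^2}{n^2}.
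$$
So there is an integer $r\in[r_-,r_+]$ with $n^{-2}\leq1-w(r)\leq CN^2/n^2$. For this $r$ we have $S(F)>A$.

Bernoulli's inequality gives $\tilde t\leq\tau U^{\kappa/\tau}$. Hence
$$
\EE\,\tilde t_+^{\,p}\leq\tau^p\,\EE\frac1{1+px_J/A},\qquad x_J:=\frac{A\kappa}{\tau(A+J)}=\frac\kappa{A+J+1}\Big(1+O\Big(\frac N{n^2}\Big)\Big).
$$
Here $x_J=1+O(N/n)$ and $\EE x_J=1+O(N^2/n^2)$. Expanding to second order at $x_J=1$ gives
$$
S^{(p)}(F)\leq\tau^p\frac A{A+p}\Big(1+C\frac{pN^2}{n^3}\Big),
$$
which is the required bound.
\end{proof}

\subsection{The divisor $F$ computes $\delta^{(p)}$}
Consider the subvarieties $\Pi\subset B$ which, after linear changes of the $z_i$ and of the $u_i$, are given by
$$
z_1=\dots=z_N=u_2=\dots=u_N=0.
$$
They form a family of dimension $2N-1$ that covers $B$. Each is a copy of $\PP^{k+1}$ with coordinates $u_1z_0,y_0,\dots,y_k$. The same equations define subvarieties $\Pi'\cong\PP^k$ that cover $F$. Put $l:=\lfloor n/4\rfloor$.

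\begin{lemma}\label{lem:regular}
For all $\Pi$, all $\lambda\in\CC$ and all linear forms $x_*$ on $\Pi$, the hypersurfaces $\{f=0\}\subset\Pi'$ and $\{g-\lambda x_*^rf=0\}\subset\Pi$ are $l$-regular at every point and in every affine chart. In particular they are normal and integral.
\end{lemma}

\begin{proof}
We count conditions as in \cite[Chapter 3]{Puk}. The choices of $\Pi$, $\lambda$, $x_*$, the point and the chart depend on $O(n)$ parameters. Once they are fixed, $q_1,\dots,q_l$ vary freely with $f$ in the first case and with $g$ in the second.

Quadrics of rank at most $2$ have codimension at least $\binom{k-1}2\geq n^2/8$. Suppose that regularity first fails at $q_i$, where $2\leq i\leq l$. Then $q_i$ vanishes on a component of the projective zero set of the preceding forms, which has dimension at least $k-l\geq n/2$. A finite linear projection of this component onto a projective space shows that this imposes at least $\binom{k-l+2}2\geq n^2/8$ conditions. As $n$ is large, general $f$ and $g$ avoid all these loci.
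\end{proof}

Fix $r$ as in Proposition \ref{prop:F}, and put $\Lambda:=S^{(p)}(F)^{1/p}/A>1$.

\begin{proposition}\label{prop:computes}
One has $\delta^{(p)}(X)=1/\Lambda$.
\end{proposition}

\begin{proof}
Let $v$ be a divisorial valuation and $x$ a closed point of its center on $\tilde X$. We must show that $S^{(p)}(v)^{1/p}\leq\Lambda A_X(v)$.

\emph{Step 1: flags.} Let $E$ be the strict transform of $\{f=0\}$. There are two cases.
\begin{enumerate}
\item[(I)] If $x\in F$, choose $\Pi'\ni x$. Cut successively by $F$, by $z_1,\dots,z_N$, by $u_2,\dots,u_N$, and finally by $f$ if $f(x)=0$. We arrive at $Y=\Pi'$ or $Y=\Pi'\cap\{f=0\}$.
\item[(II)] If $x\notin F$, choose $\Pi$ through the image of $x$, and $x_*\in\cS'$ of degree $\xi$ not vanishing there. If $x\in E$, put $(\ell,\ell'):=(f,g)$. Otherwise put $(\ell,\ell'):=(g-\lambda x_*^rf,f)$, with $\lambda$ such that the strict transform of $\{\ell=0\}$ contains $x$. Cut by the strict transform of $\{\ell=0\}$, then by $z_1,\dots,z_N$ and $u_2,\dots,u_N$. We arrive at $Y\cong\Pi\cap\{\ell=0\}$, and $\Gamma|_Y=\Div\ell'$.
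\end{enumerate}
By Lemma \ref{lem:regular}, Proposition \ref{prop:hyp} applies to $x\in Y$. (For $\ell=f$, use the chart $x_*\neq0$, in which $Y$ is a cylinder over a regular hypersurface.) Let $\omega$ be the valuation it provides. Each member of the flag is Cartier in the preceding one and $Y$ is normal near $x$, so all members are normal near $x$.

For a section $s$, denote the successive vanishing orders by $t$ (along $F$), $a=(a_1,\dots,a_N)$, $b=(b_2,\dots,b_N)$ and $e$ (along $f$ or $\ell$). An order that does not occur is set to $0$. Applying $\omega$ to the residual section on $Y$ completes these orders to a full rank valuation. Inversion of adjunction along the flag gives
$$
v(s)\leq A_X(v)\max\{t/A,\ e,\ a_i,\ b_i,\ 2\omega_i\}.
$$
By Lemma \ref{lem:Holder} it suffices to bound the $L^p$ norm of each entry by $\Lambda$. For $t/A$ this is the definition of $\Lambda$.

\emph{Step 2: graded pieces.} From now on all orders and degrees are divided by $m$. In case (I) we use \eqref{eq:decomp} and the freeness of $\cS'$ over $\CC[z_1,\dots,z_N,u_2,\dots,u_N,f]$. In case (II) we use the freeness of $\cS$ over $\CC[z_1,\dots,z_N,u_2,\dots,u_N,\ell,\ell']$ and the equality $(f,g)=(\ell,\ell')$. Both hold because the generators form regular sequences.

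After the powers of $y_0,f,g$, or of $\ell,\ell'$, are taken out, the remaining $\xi$-degree is
$$
\rho=\begin{cases}
t-d(t-1)_+/A&\text{in (I), if }f(x)\neq0,\\
t-de,\ \text{ with }e\geq(t-1)_+/A&\text{in (I), if }f(x)=0,\\
A+1-e\deg\ell-(1-e)_+\deg\ell'&\text{in (II).}
\end{cases}
$$
In all cases $\rho\leq r+1$. Once $z^au^b$ is taken out as well, the remaining $H$-degree is $1-|a|+|b|$. This forces a factor $u_1$ with exponent $\phi:=(|a|-|b|-1)_+$. So the residual sections on $Y$ form the complete linear system of degree $\rho-|b|-\phi$, plus the fixed part
\begin{equation}\label{eq:fixed}
\phi\Div u_1\ \text{ in (I)},\qquad\phi\Div u_1+(e-1)_+\Div\ell'\ \text{ in (II)}.
\end{equation}
In particular, with $k':=\dim Y\in\{k-1,k\}$, the joint density of the orders is proportional to $(\rho-|b|-\phi)_+^{k'}$.

\emph{Step 3: the orders $a_i,b_i$.} We use Berwald's inequality in the form $\|h\|_p\leq p\,\EE h$, for a non-negative concave function $h$ on a convex body. Condition on $t$ and $e$, and consider the polytope
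$$
\Big\{(a_0,\dots,a_N,b_1,\dots,b_N,c_1,\dots,c_{k'})\geq0\ \Big|\ \sum a_i=1+\sum b_i,\ \sum b_i+\sum c_i=\rho\Big\}.
$$
Its fiber over $(a,b)$ is a $k'$-simplex of size $\rho-|b|-\phi$, on which $b_1\geq\phi$. So its uniform measure projects to the law of $(a,b)$. The sum $s=b_1+\dots+b_N$ has density proportional to $s^{N-1}(1+s)^N(\rho-s)^{k'-1}$. Replacing $1+s$ by $s$ increases the mean, so
$$
\EE s\leq\frac{2N\rho}{2N+k'}\leq C.
$$
By symmetry each $a_i$ and $b_i$ has mean at most $C/N$. Hence
\begin{equation}\label{eq:ab}
\|a_i\|_p,\ \|b_i\|_p,\ \|\phi\|_p\leq Cp/N.
\end{equation}

\emph{Step 4: the coordinates $\omega_i$.} The functions $u_1$ and $\ell'$ have order at most $2$ at $x\in Y$. This is clear if $Y=\Pi'$. Otherwise let $q$ be the affine equation of $Y$, and suppose $h-\beta q\in\mathfrak m_x^3$ for some regular function $\beta$ and some $h\in\{u_1,\ell'\}$. Then the quadratic part of $h-\beta(x)q$ has rank at most $2$. If $h=u_1$, then $\beta(x)\neq0$ and this quadratic part is $-\beta(x)q_2$. If $h=\ell'$, then $h-\beta(x)q$ is a nonzero linear combination of $f$ and $g$ in the chart $x_*=1$. Both contradict Lemma \ref{lem:regular}.

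In case (II), the inequality $\rho\geq0$ gives $(e-1)_+\leq(r+1)/d\leq C/N$. So \eqref{eq:fixed} and Proposition \ref{prop:hyp} give
$$
\|\omega_i\|_p\leq(r+1)\frac{Cp}{k'}+2\|\phi\|_p+\frac CN\leq\frac{Cp}N.
$$
Together with \eqref{eq:ab}, this shows that $a_i$, $b_i$ and $2\omega_i$ have norm at most $1$ when $C_0$ is large.

\emph{Step 5: the order $e$.} In case (I) with $f(x)=0$, write $e=(t-1)_+/A+e_1$. Given $t,a,b$, the density of $e_1\geq0$ is proportional to $(\rho'-de_1)_+^{k-1}$ for some $\rho'\leq r+1$. Thus
$$
\|e_1\|_p\leq\frac{p(r+1)}{d(k+1)}\leq\frac{Cp}{Nn}\leq\frac1{A+1}.
$$
Since $t\leq A+1$, we have $(t-1)_+/A\leq t/(A+1)$. Therefore
$$
\|e\|_p\leq\frac{A\Lambda+1}{A+1}\leq\Lambda.
$$

For this flag, every section satisfies $e\geq\ord_E$. Such a flag exists, so $S^{(p)}(E)^{1/p}\leq\Lambda$. This settles case (II) with $x\in E$, where $e=\ord_E$.

Finally, in case (II) with $x\notin E$, the degree $\rho$ decreases with $e$ and vanishes at $e=1+1/A$. So $e$ has a non-increasing density on $[0,1+1/A]$, and
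$$
\|e\|_p^p\leq\frac{(1+1/A)^p}{p+1}\leq1.
$$
All the entries have now been bounded by $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Since $S(F)>A_X(F)$, we have $\delta(X)<1$, so $X$ is K-unstable \cite{FO,BJ}. By Propositions \ref{prop:F} and \ref{prop:computes},
$$
\delta^{(p)}(X)\geq\theta_{n-N,p}-CN^2/n^3.
$$
Moreover
$$
\frac{\partial}{\partial x}\log\theta_{x,p}=\frac{p-1}{x(x+1)(x+p)},
$$
so $\theta_{n,p}-\theta_{n-N,p}\leq CNp/n^3$. As $N\leq Cp$, the theorem follows.
\end{proof}

\end{document}
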